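\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ext}{\Omega_{\rm ext}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Exterior corkscrews in uniform domains]{An intrinsic characterization of NTA domains,\\ and sharp bounds for exterior corkscrews}
\author{Claude}
\date{Autonomous unpublished manuscript}

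\begin{abstract}
Azzam, Hofmann, Martell, Nystr\"om and Toro proved that a uniform domain $\om\subset\ree$ with uniformly rectifiable boundary has exterior Corkscrews. We replace uniform rectifiability by a necessary and sufficient condition, which involves no measure and depends only on $\pom$ as a metric space: a uniform domain is NTA if and only if each surface ball has Urysohn $(n-1)$-width comparable to its radius. In particular, it suffices that $\pom$ be a quasisymmetric image of a uniformly rectifiable set. We also prove the optimal quantitative form of the original theorem, without Ahlfors regularity: if a piece of a surface ball of radius $r$, of Hausdorff content $\theta r^n$, lies on an $L$-Lipschitz image of $[0,r]^n$, then nearby there is an exterior ball of radius $\exp(-CL^n/\theta)\,r$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{s1}

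The NTA domains of Jerison and Kenig \cite{JK} are defined by three scale invariant requirements: interior Corkscrews, interior Harnack Chains, and exterior Corkscrews. A domain which meets the first two is called {\it uniform}, or 1-sided NTA. An NTA domain with Ahlfors-David regular (ADR) boundary is called {\it chord-arc}. (Definitions are collected in Section \ref{s2}.) The third requirement does not follow from the other two, even when the boundary is large, since there are Cantor sets in $\ree$ of any dimension less than $n+1$ whose complement is uniform. It is therefore natural to ask which property of $\pom$ forces a uniform domain $\om$ to have a large exterior.

Azzam, Hofmann, Martell, Nystr\"om and Toro \cite[Theorem 1.1]{AHMNT} proved that uniform rectifiability (UR) is such a property. Recently Pathak \cite{Pa}, settling a conjecture of David and Mayboroda, showed that an ADR boundary of a uniform domain is UR as soon as it satisfies the weak geometric lemma, so the latter condition suffices as well. Uniform domains with merely rectifiable boundaries were studied in \cite{ABHM,Mo}. The applications of \cite{AHMNT} to harmonic measure were extended to weaker forms of connectivity in \cite{Az,AHMMT}.

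The criteria of \cite{AHMNT,Pa} assume that $\pom$ is ADR and is close to a hyperplane at most locations and scales. The boundary of an NTA domain need have neither property, as the von Koch snowflake shows. Our first result gives the exact condition.

For a bounded set $A$, let $W(A)$ denote its {\it Urysohn $(n-1)$-width}. This is the infimum of those $D$ for which $A$ has a finite cover by relatively open sets of diameter at most $D$, with no point lying in more than $n$ of the sets. Write $\Delta(x,r):=B(x,r)\cap\pom$. Let $e(x,r)$ be the supremum of the radii of the balls contained in $B(x,r)\setminus\overline\om$, or $0$ if there are none.

\begin{theorem}\label{t1}
Let $\om\subset\ree$, $n\ge1$, be a uniform domain or, more generally, a linearly connected domain satisfying the interior Corkscrew condition. Then, for $x\in\pom$ and $0<r<\diam(\pom)$,
\begin{equation}\label{eq:two}
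C^{-1}\,W\big(\Delta(x,r/2)\big)\le e(x,r)\le C\,W\big(\Delta(x,r)\big),
\end{equation}
where $C$ depends only on $n$ and the constants in the hypothesis. Hence $\om$ satisfies the exterior Corkscrew condition if and only if, for some $c>0$,
\begin{equation}\label{eq:wide}
W\big(\Delta(x,r)\big)\ge cr\qquad\text{for all } x\in\pom,\ 0<r<\diam(\pom).
\end{equation}
In particular, a uniform domain is NTA if and only if \eqref{eq:wide} holds.
\end{theorem}

Recall that a UR set is an ADR set with big pieces of Lipschitz images. Our second result removes the ADR hypothesis from the theorem of \cite{AHMNT}. It needs only one approximate Lipschitz piece, at one scale, and it gives the optimal size of the exterior ball. Here $H^n_\infty$ is Hausdorff content.

\begin{theorem}\label{t2}
Let $\om\subset\ree$, $n\geq 1$, be a uniform domain, and let $x\in\pom$, $r>0$, $s\ge0$, $\theta>0$ and $L\ge1$. Suppose that $f:[0,r]^n\to\ree$ is $L$-Lipschitz and that
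\begin{equation}\label{eq:piece}
H^n_\infty\big(\{y\in\Delta(x,r):\ \dist(y,f([0,r]^n))\le s\}\big)\ge\theta r^n .
\end{equation}
Then
\begin{equation}\label{eq:sharp}
e(x,4r)+s\ge \exp\big(-CL^n/\theta\big)\,r,
\end{equation}
where $C$ depends only on $n$ and the uniformity constant.
\end{theorem}

The exponent $L^n/\theta$ is sharp for all large $L$ and all small $\theta$. This remains so if the ADR constant of $\pom$ is bounded and \eqref{eq:piece} holds with $s=0$ at every location and scale; see the appendix. We have not tried to optimize the dependence on $n$ or on the uniformity constant.

On an ADR set, $H^n_\infty$ dominates a multiple of surface measure, so the case $s=0$ contains \cite[Theorem 1.1]{AHMNT}. The case of affine $f$ contains the theorem of \cite{Pa}. Indeed, suppose that $H^n_\infty(\Delta(x,r))\ge\theta r^n$ and that $\Delta(x,r)$ lies within $\eps r$ of a hyperplane. Then \eqref{eq:sharp}, with $L=2$ and $s=\eps r$, gives $e(x,4r)\gtrsim r$ once $\eps$ is small in terms of $\theta$ and $C$. For an ADR boundary, the weak geometric lemma provides such a ball, of comparable size, inside every surface ball. So $\om$ is chord-arc, and $\pom$ is UR by \cite{DJ,Se}.

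Unlike rectifiability, condition \eqref{eq:wide} survives quasisymmetric changes of the metric. This leads to the following statement, in which the map is defined only on the boundary.

\begin{theorem}\label{t3}
Let $\om\subset\ree$ be a uniform domain. Suppose that $\pom$ is quasisymmetrically equivalent either to an $n$-dimensional UR subset of some $\R^d$, or to the boundary of an NTA domain in $\ree$. Then $\om$ is NTA, with constants depending only on those in the hypotheses.
\end{theorem}

\begin{corollary}\label{c1}
Let $\om\subset\ree$ be a uniform domain such that $H^n(\Delta(x,r))\le Cr^n$ for all surface balls. Then the following are equivalent:
\begin{enumerate}
\item $\om$ is a chord-arc domain.
\item $\pom$ is quasisymmetrically equivalent to an $n$-dimensional UR set.
\item $\pom$ satisfies \eqref{eq:wide}.
\end{enumerate}
\end{corollary}

Let us indicate where the ideas come from. Theorem \ref{t1} is a quantitative relative of Alexandroff's theorem \cite{Al} that a closed nowhere dense subset of $\ree$ has dimension $n$ precisely when it separates space locally. V\"ais\"al\"a \cite{Va} used duality to show that uniformity of a domain is a quasisymmetric invariant of its whole complement. When $n=1$ and the exterior is empty, our Lemma \ref{l:main} is essentially one implication in a theorem of MacManus \cite{Mac}. For ADR sets, topological nondegeneracy conditions of a different form are known to imply uniform rectifiability \cite{JKV,DS3,Vi}; we do not use those results.

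The proof of Theorem \ref{t2} starts, as in Jones \cite{Jo}, from a square function estimate of Dorronsoro's type \cite{Do}. It uses a stopping time argument in the spirit of \cite{DS1,AS}. To obtain the first power of $\theta$, we measure errors against the {\it second smallest} singular value of $\nabla f$. We never need $f$ to be bi-Lipschitz on any piece.

Section \ref{s2} contains definitions and two topological lemmas. Theorems \ref{t1} and \ref{t3} and Corollary \ref{c1} are proved in Section \ref{s3}, and Theorem \ref{t2} in Section \ref{s4}. The appendix gives examples on the sharpness of \eqref{eq:sharp} and on the role of the connectivity hypotheses.

\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on dimension and on the constants in the hypotheses. They never depend on $L$, $\theta$, or the integer $k$ used below.

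\item Given a domain $\om\subsetneq\ree$, we put $\ext:=\ree\setminus\overline\om$, $K:=\ree\setminus\om$ and $d(X):=\dist(X,K)$.

\item For a closed set $E$ and $t\ge0$, we put $E_t:=\{X:\dist(X,E)\le t\}$.

\item $H^n_\infty(A)$ is the infimum of $\sum r_i^n$ over all countable covers of $A$ by balls of radii $r_i$. Thus $\theta\le1$ in \eqref{eq:piece}.

\item Cubes are closed. The side length and volume of a cube $Q$ are $\ell(Q)$ and $|Q|$. Matrices carry the Hilbert-Schmidt norm.

\item We use freely that $W$ is monotone under inclusion, and that $W(A)\le\diam(A)$.
\end{list}

\subsection{Some definitions}
Throughout, $M\ge1$.

\begin{definition}[\bf Corkscrew conditions]
$\om$ satisfies the {\it interior Corkscrew condition} with constant $M$ if, for all $Y\in\om$ and $0<r<\diam(\om)/4$, there is a point $Z$ with $|Z-Y|\le r$ and $d(Z)\ge r/M$. Up to a change of constant, this is the usual condition for balls centered on $\pom$. The {\it exterior Corkscrew condition} is that $e(x,r)\ge cr$ for all $x\in\pom$ and $0<r<\diam(\pom)$.
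\end{definition}

\begin{definition}[\bf Linearly connected and uniform domains]
$\om$ is {\it linearly connected} with constant $M$ if any $X,Y\in\om$ are joined in $\om$ by a path of diameter at most $M|X-Y|$. It is {\it uniform} with constant $M$ if they are joined by a path of length at most $M|X-Y|$, each point $Z$ of which satisfies $d(Z)\ge M^{-1}\dist(Z,\{X,Y\})$.
\end{definition}

For the equivalence of uniformity with the Corkscrew and Harnack Chain conditions, see \cite[Section 2 and Appendix A]{AHMNT}. A uniform domain is linearly connected, and it satisfies the interior Corkscrew condition with the same $M$: join $Y$ to a point at distance greater than $2r$, and take $Z$ on the path with $|Z-Y|=r$. Moreover, since $d$ is $1$-Lipschitz, the path in the definition of uniformity satisfies
\begin{equation}\label{eq:thick}
d(Z)\ge (2M)^{-1}\min\{d(X),d(Y)\}.
\end{equation}

\begin{definition}[\bf ADR and UR sets]
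A closed set $E\subset\R^d$ is ($n$-dimensional) {\it ADR} if $H^n(E\cap B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam(E)$. It is {\it UR} if, in addition, there are $L$ and $\theta>0$ such that each of these sets $E\cap B(x,r)$ meets an $L$-Lipschitz image of $[0,r]^n$ in measure at least $\theta r^n$.
\end{definition}

\begin{definition}[\bf NTA and chord-arc domains]
An {\it NTA domain} is a uniform domain satisfying the exterior Corkscrew condition. It is {\it chord-arc} if its boundary is also ADR.
\end{definition}

\begin{definition}[\bf Quasisymmetric maps]
A homeomorphism $h:E\to E'$ is {\it quasisymmetric} if there is a homeomorphism $\psi$ of $[0,\infty)$ such that $|y-a|\le t|y-b|$ implies $|h(y)-h(a)|\le\psi(t)|h(y)-h(b)|$.
\end{definition}

We use three standard facts \cite[Chapters 10 and 11]{He}, all of which are quantitative. The inverse of $h$ is quasisymmetric. If $E$ is uniformly perfect, that is, if $\diam(E\cap B(y,r))\gtrsim r$ for $y\in E$ and $r<\diam(E)$, then so is $E'$. Finally, for bounded $A\subset E$,
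\begin{equation}\label{eq:qs}
\frac{|h(a)-h(b)|}{\diam h(A)}\le\psi\Big(\frac{2|a-b|}{\diam A}\Big),\qquad a,b\in A .
\end{equation}

\subsection{Two topological lemmas}
Both lemmas are classical in substance.

\begin{lemma}\label{l:lower}
{\rm(a)} Let $\Pi$ be an $n$-dimensional box and let $G:\Pi\to\ree$ be continuous. If the images of any two opposite faces are at distance at least $D$, then $W(G(\Pi))\ge D$.

{\rm(b)} Let $P\subset\ree$ be a box congruent to $[-a,a]^n\times[0,b]$. If its bottom face lies in $\om$ and its top face in $\ext$, then $W(\pom\cap P)\ge2a$.
\end{lemma}

\begin{proof}
By Lebesgue's covering theorem, if no member of a finite open cover of $\Pi$ meets two opposite faces, then some point lies in $n+1$ members. Pulling back covers by $G$, we obtain (a).

For (b), use coordinates in which $P=[-a,a]^n\times[0,b]$. Suppose that $A:=\pom\cap P$ has a finite open cover $\{U\}$, of multiplicity at most $n$, by sets of diameter less than $2a$. Choose vectors $v_U\in\R^n$ whose $i$-th coordinate has sign $\pm$ whenever $U$ meets the face $\{u_i=\pm a\}$. After a perturbation, any $n$ or fewer of them are linearly independent. If $\{\chi_U\}$ is a subordinate partition of unity, then $g:=\sum\chi_Uv_U$ has no zero on $A$, and $\pm g_i>0$ on $A\cap\{u_i=\pm a\}$.

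Extend $g$ continuously to $P$, and add a large multiple of $\dist(u,A)\,(u_1,\dots,u_n)$. By compactness, we then have $\pm g_i>0$ on the whole face $\{u_i=\pm a\}$. The signed distance to $\pom$ has opposite signs on the top and bottom faces. By the Poincar\'e-Miranda theorem, it has a common zero with $g$. This zero lies in $A$, a contradiction.
\end{proof}

\begin{lemma}\label{l:ext}
Let $Z\subset\ree$ be a convex polytope with nonempty interior. Let $\gamma\subset Z$ be a simple polygonal arc which meets $\partial Z$ exactly in its endpoints $p,q$. Then every continuous map $\partial Z\setminus\{p,q\}\to S^{n-1}$ extends continuously to $Z\setminus\gamma$.
\end{lemma}

\begin{proof}
The set $V:=Z\setminus\gamma$ is an orientable, triangulable $(n+1)$-manifold with boundary $\partial V=\partial Z\setminus\{p,q\}$. Since $Z$ and $\gamma$ are contractible, Poincar\'e-Lefschetz duality \cite[Section 3.3]{Ha} gives
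\[
H_j(V,\partial V)\cong H_c^{n+1-j}(V)\cong H^{n+1-j}(Z,\gamma)=0\qquad\text{for all }j .
\]
Hence the cohomology of $(V,\partial V)$ vanishes, with any abelian coefficient group. If $n\ge2$, the obstructions to extension lie in the groups $H^{j+1}(V,\partial V;\pi_j(S^{n-1}))$, so an extension exists \cite[Corollary 4.73]{Ha}. If $n=1$, the assertion is that $H^0(V;\mathbb Z_2)\to H^0(\partial V;\mathbb Z_2)$ is onto, and this follows from $H^1(V,\partial V;\mathbb Z_2)=0$.
\end{proof}

\section{The proofs of Theorems \ref{t1} and \ref{t3}}\label{s3}

The main step is to show that where $\om$ has a thin exterior, its complement has small width.

\begin{lemma}\label{l:main}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\om$ is linearly connected and satisfies the interior Corkscrew condition, both with constant $M$, and $s=0$;
\item[(ii)] $\om$ is uniform with constant $M$, and $s\ge0$.
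\end{enumerate}
Then, for all $x\in\pom$ and $r>0$,
\[
W\big(K_s\cap B(x,r)\big)\le\Lambda_0\big(e(x,2r)+s\big),\qquad \Lambda_0:=2\cdot10^5\sqrt{n+1}\,M^4 .
\]
\end{lemma}

We postpone the proof, and first derive the theorems.

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\pom\subset K$, the first inequality in \eqref{eq:two} follows from Lemma \ref{l:main}.

For the second, apply the Corkscrew condition, with radius $r/4$, at a point of $\om\cap B(x,r/4)$. It shows that $\om\cap B(x,r)$ contains a ball of radius $r/(4M)$. Thus, if $0<a<e(x,r)/(4M)$, both $\om\cap B(x,r)$ and $\ext\cap B(x,r)$ contain a closed ball of radius $a$. Consider a box whose axis joins the two centers and whose cross section is an $n$-cube of side $2a/\sqrt n$. It lies in $B(x,r)$, and Lemma \ref{l:lower}(b) gives $W(\Delta(x,r))\ge2a/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $h:E\to\pom$ be quasisymmetric, with $E$ of one of the two given types. Then $E$ is uniformly perfect, by the ADR condition or by \eqref{eq:wide}. Hence so is $\pom$. Fix $x\in\pom$ and $0<r<\diam(\pom)$, and choose $x'\in\pom$ with $r\lesssim|x'-x|<r/\psi(1)$. Put
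\[
y:=h^{-1}(x),\qquad \rho:=|h^{-1}(x')-y|,\qquad A:=E\cap\overline B(y,\rho).
\]
Then $h(A)\subset\Delta(x,r)$, $\diam h(A)\approx r$ and $\diam A\approx\rho$.

Suppose that $E$ bounds an NTA domain. Then $W(A)\gtrsim\rho$ by Theorem \ref{t1}. Pulling back covers of $h(A)$, and using \eqref{eq:qs} for $h^{-1}$, we get $W(h(A))\gtrsim r$. So \eqref{eq:wide} holds and $\om$ is NTA.

Suppose that $E$ is UR, and let $\eps>0$ be small. We use the following consequence of the bilateral weak geometric lemma (see \cite[Part I, Theorem 2.4]{DS2} and \cite[Section 4]{AHMNT}). There are a ball $B'=B(y',\rho')\subset B(y,\rho)$, with $y'\in E$ and $\rho'\ge c(\eps)\rho$, and an $n$-plane $P$, such that $\dist(y',P)\le\eps\rho'$ and $P\cap B'\subset E_{\eps\rho'}$. Put $A':=E\cap B'$ and $D:=\diam h(A')$. Then $\diam A'\approx\rho'$, and $D\ge c'(\eps)r$ by \eqref{eq:qs} for $h^{-1}$.

Take an $n$-cube $\Pi\subset P\cap B(y',\rho'/2)$ of side comparable to $\rho'$, and triangulate it with mesh at most $\eps\rho'$. For each vertex $v$, choose $v^*\in A'$ with $|v-v^*|\le\eps\rho'$. Set $G(v):=h(v^*)$, and extend $G$ affinely to the simplices. By \eqref{eq:qs} on $A'$, each simplex has an image of diameter at most $s:=\psi(C\eps)D$. Hence $G(\Pi)\subset K_s\cap B(x,r)$. By \eqref{eq:qs} for $h^{-1}$, vertices on opposite faces have images at distance at least $c_1D$. Here $C$ and $c_1$ are independent of $\eps$. Lemmas \ref{l:lower}(a) and \ref{l:main} now give
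\[
c_1D-2s\le\Lambda_0\big(e(x,2r)+s\big).
\]
Fixing $\eps$ so that $(\Lambda_0+2)\psi(C\eps)\le c_1/2$, we obtain $e(x,2r)\gtrsim r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Chord-arc domains have UR boundaries \cite{DJ,Se}, so (1) implies (2). By Theorems \ref{t3} and \ref{t1}, (2) implies (3). If (3) holds, then $\om$ is NTA, and we may take $a\approx r$ in the proof of Theorem \ref{t1}. The part of $\pom$ in the box constructed there projects onto the whole cross section. Thus $H^n(\Delta(x,r))\gtrsim r^n$, and (1) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
We shall move $K_s\cap B(x,r)$ a short distance into the $(n-1)$-skeleton of a cubical grid. Fix $t>e(x,2r)+s$, and put
\[
R:=10^4M^4t,\qquad b:=250M^3t .
\]
It suffices to bound the width by $20\sqrt{n+1}\,R=\Lambda_0t$. The width is at most $2r$, so we may assume that $10\sqrt{n+1}\,R\le r$.

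By the choice of $t$, the ball $B(X,t)$ meets $\om$ for every $X\in B(x,3r/2)$. In particular $\diam(\om)>r>4R$. So, for every such $X$ and every $0<\rho\le R$, the Corkscrew condition gives a point $X'$ with
\begin{equation}\label{eq:near}
|X'-X|\le t+\rho,\qquad d(X')\ge\rho/M .
\end{equation}

\smallskip
\noindent{\bf Step 1: a cover by double pyramids.}
Take a grid of $(n+1)$-cubes of side $R$. Let $\mathcal F$ be the set of $n$-dimensional faces of the cubes that meet $B(x,r)$. Every cube $I$ with a face in $\mathcal F$ lies in $B(x,3r/2)$. By \eqref{eq:near} with $\rho=R/20$, we can fix a point $p_I$, within $R/10$ of the center of $I$, with $d(p_I)\ge2b$.

Let $F=I\cap J\in\mathcal F$. The segment $[p_I,p_J]$ crosses $F$ at a point $m$ within $R/10$ of the center of $F$. So the convex hull $Z_F$ of $F\cup\{p_I,p_J\}$ is the union of the two pyramids with base $F$ and vertices $p_I$, $p_J$. The polytopes $Z_F$, $F\in\mathcal F$, have disjoint interiors and cover $B(x,r)$.

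The face $F$ contains the $n$-disc of radius $2R/5$ about $m$. Each of $p_I-m$ and $p_J-m$ has a normal component of length at least $2R/5$, and a tangential component of length at most $R/5$. It follows that $B(m,R/10)\subset Z_F$. Since $|p_I-m|,|p_J-m|\le R$, convexity gives
\begin{equation}\label{eq:tube}
B(w,b/10)\subset Z_F\quad\text{if } w\in[p_I,p_J]\text{ and }\dist(w,\{p_I,p_J\})\ge b .
\end{equation}

\smallskip
\noindent{\bf Step 2: an arc through each double pyramid.}
Choose points $w_0,\dots,w_l$ in order along $[p_I,p_J]$, with $|w_0-p_I|=|w_l-p_J|=b$ and $|w_i-w_{i+1}|\le t$. Put $w_0':=w_0$ and $w_l':=w_l$. For $0<i<l$, obtain $w_i'$ from $w_i$ by \eqref{eq:near} with $\rho=4M^2t$. Then, for all $i$,
\[
|w_i'-w_i|\le5M^2t,\qquad d(w_i')\ge4Mt .
\]
Join $w_i'$ to $w_{i+1}'$ by a path in $\om$ of diameter at most $11M^3t$. In case (i), this path misses $K_s=K$. In case (ii), we use the path given by uniformity, on which $d\ge2t>s$ by \eqref{eq:thick}. The path stays within $16M^3t<b/10$ of $w_i$, so by \eqref{eq:tube} it lies in the interior of $Z_F$.

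Thus $w_0$ and $w_l$ are joined by a path, and hence by a polygonal path, in the open set $\operatorname{int}(Z_F)\setminus K_s$. Add the segments $[p_I,w_0]$ and $[w_l,p_J]$, on which $d\ge b>s$, and delete loops. We obtain a simple polygonal arc $\gamma_F\subset Z_F\setminus K_s$ from $p_I$ to $p_J$, which meets $\partial Z_F$ only at its endpoints.

\smallskip
\noindent{\bf Step 3: the map to the skeleton.}
As in the Federer-Fleming construction, let $\pi$ be the map which on each $I\setminus\{p_I\}$ is the radial projection from $p_I$ onto $\partial I$. It is well defined and continuous, being the identity on the faces. It sends $\partial Z_F\setminus\{p_I,p_J\}$ to the relative boundary $\partial F$, which is homeomorphic to $S^{n-1}$. By Lemma \ref{l:ext}, this restriction of $\pi$ extends to a continuous map $Z_F\setminus\gamma_F\to\partial F$.

Two different polytopes meet only in points of their boundaries, where both extensions equal $\pi$. Since the arcs miss $K_s$, the extensions combine to give a continuous map
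\[
\varphi:K_s\cap B(x,r)\to\bigcup_{F\in\mathcal F}\partial F .
\]
The points $X$ and $\varphi(X)$ lie in a common cube, so $|\varphi(X)-X|\le\sqrt{n+1}\,R$. The target is a compact polyhedron of dimension $n-1$. It therefore has finite open covers of multiplicity at most $n$ and of arbitrarily small mesh. Pulling them back by $\varphi$, we get $W(K_s\cap B(x,r))\le2\sqrt{n+1}\,R$.
\end{proof}

\section{The proof of Theorem \ref{t2}}\label{s4}

We combine Lemma \ref{l:main} with an estimate which makes no reference to a domain.

\begin{lemma}\label{l:sard}
Let $E\subset\ree$ be compact and nonempty, let $\Lambda\ge1$, and let $k\ge1$ be an integer. Suppose that
\begin{equation}\label{eq:narrow}
W(E_t)\le\Lambda t\qquad\text{for all }t\ge4^{-k}.
\end{equation}
Let $f:[0,1]^n\to\ree$ be $1$-Lipschitz, and put $Y:=\{X\in E:\dist(X,f([0,1]^n))\le4^{-k}\}$. Then $H^n_\infty(Y)\le C/k$, where $C$ depends only on $n$ and $\Lambda$.
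\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}, given Lemma \ref{l:sard}]
Rescale so that $r=1$, and let $E$ be the closure of $\Delta(x,1)$. Suppose that $e(x,4)+s\le4^{-k}$ for some integer $k\ge1$. If $4^{-k}\le t<1$, then $E_t\subset K_t\cap B(x,2)$, so $W(E_t)\le2\Lambda_0t$ by Lemma \ref{l:main}. If $t\ge1$, then $W(E_t)\le\diam(E_t)\le4t$. Thus \eqref{eq:narrow} holds with $\Lambda=2\Lambda_0$.

Divide $[0,1]^n$ into $\lceil L\rceil^n$ equal cubes. After a change of variable, the restriction of $f$ to each of them is a $1$-Lipschitz map of the unit cube. Lemma \ref{l:sard} and \eqref{eq:piece} therefore give $\theta\le CL^n/k$. It follows that $e(x,4)+s>4^{-k}$ when $k$ is the least integer greater than $CL^n/\theta$. Since $L^n/\theta\ge1$, this proves \eqref{eq:sharp}.
\end{proof}

For the rest of this section, $E$, $\Lambda$ and $k$ are as in Lemma \ref{l:sard}. We first treat surfaces that are swept out by $(n-1)$-dimensional Lipschitz graphs. Write points of $\R^n$ as $(z,v)\in\R^{n-1}\times\R$; the variable $z$ is absent if $n=1$.

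\begin{lemma}\label{l:graphs}
Let $G(z,v)=(z,g(z,v))$, where $g:\R^n\to\R^2$ is $3$-Lipschitz. Let $\Sigma\subset\R^{n-1}\times[v_1-\tau,v_1]$ be covered by $N$ balls of radius $\tau$. For each $t$ in
\[
\mathcal T:=\{\tau,\tau/2,\tau/4,\dots\}\cap[4^{-k},\infty),
\]
let $P_t$ be a maximal $t$-separated subset of $G(\Sigma)\cap E_t$. Then
\[
\sum_{t\in\mathcal T}t^n\,\#P_t\lesssim N\tau^n .
\]
\end{lemma}

\begin{proof}
Replace $g$ by $g(z,\min\{v,v_1\})+((v-v_1)_+,0)$. This does not change $G$ on $\Sigma$. Now $g$ is $4$-Lipschitz and $G$ is $5$-Lipschitz.

Let $t\in\mathcal T$ and $y=G(z_0,v_0)\in P_t$, with $(z_0,v_0)\in\Sigma$. Put $a:=2\Lambda t$. Let $v'$ be the least $v>v_0$ for which
\[
|g(z_0,v)-g(z_0,v_0)|=(1+4\sqrt n)\,a .
\]
The left side is at least $v-v_1-3\tau$ when $v>v_1$. So $v'$ exists, and $v'-v_0\lesssim\tau$. Consider the box
\[
\Pi:=\big(z_0+[-a/2,a/2]^{n-1}\big)\times[v_0,v'] .
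\]
By the minimality of $v'$, we have $G(\Pi)\subset B(y,Ct)$. Opposite faces of $\Pi$ have images at distance at least $a$. In the $z$ directions this is clear from the form of $G$. In the $v$ direction it follows from the choice of $v'$, since $|g(z,v)-g(z_0,v)|\le2\sqrt n\,a$ on $\Pi$. By Lemma \ref{l:lower}(a) and \eqref{eq:narrow}, $W(G(\Pi))\ge2\Lambda t>W(E_t)$. Hence some $w\in\Pi$ satisfies $\dist(G(w),E)>t$.

Let $B_{t,y}\subset\R^n$ be the ball of radius $t/10$ about $w$. Every $w'\in B_{t,y}$ satisfies
\[
t/2\le\dist(G(w'),E)\le Ct,\qquad |G(w')-y|\le Ct .
\]
For a given $w'$, the first condition allows boundedly many $t\in\mathcal T$. For each of them, the second allows boundedly many $y\in P_t$. So the balls $B_{t,y}$ have bounded overlap. They lie in the $C\tau$-neighborhood of $\Sigma$, whose volume is at most $CN\tau^n$. Summing their volumes proves the lemma.
\end{proof}

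\begin{proof}[Proof of Lemma \ref{l:sard}]
Extend $f$ to a $1$-Lipschitz map on $\R^n$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there is a measure $\mu$ on the compact set $Y$ such that $\mu(\overline B(X,t))\le t^n$ for all balls and $\mu(Y)\gtrsim H^n_\infty(Y)$. We must show that $k\mu(Y)\lesssim1$.

If $n=1$, apply Lemma \ref{l:graphs} with $G=f$, $\Sigma=[0,1]$ and $\tau=1$. For each $t\in\mathcal T$, the closed balls of radius $2t$ centered on $P_t$ cover $Y$. Since $\#\mathcal T\ge k$, we are done. From now on, $n\ge2$.

\smallskip
\noindent{\bf Step 1: affine approximation.}
Let $\dd$ be the family of dyadic subcubes of $Q_0:=[0,1]^n$, and let $\dd_j$ consist of those of side $2^{-j}$. For any cube $Q$, with center $c_Q$, let $f_Q$ and $A_Q$ be the averages of $f$ and of $\nabla f$ over $Q$, and put
\[
a_Q(u):=f_Q+A_Q(u-c_Q).
\]
Let $\mathcal N(Q)$ consist of the children of $Q$ and the translates $Q+\ell(Q)\xi$, $\xi\in\{-1,0,1\}^n$. Set
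\[
\beta(Q):=\max_{R\in\mathcal N(Q)}\Big(\frac{|f_R-a_Q(c_R)|}{\ell(Q)}+|A_R-A_Q|\Big).
\]
Then $\beta(Q)\le C_*$ for a dimensional constant $C_*\ge1$. We claim that
\begin{equation}\label{eq:dor}
\sum_{Q\in\dd}\beta(Q)^2|Q|\lesssim1 .
\end{equation}
This is a variant of Dorronsoro's estimate, and we include a proof.

Fix $\xi\in[-1,1]^n$, and let $\phi_Q:=|Q|^{-1/2}(1_{Q+\ell(Q)\xi}-1_Q)$. If $\ell(R)=2^{-i}\ell(Q)$ with $i\geq 0$, then $|\langle\phi_Q,\phi_R\rangle|\lesssim2^{-in/2}$. The inner product vanishes unless $3R$ meets the boundary of $Q$ or of $Q+\ell(Q)\xi$. This leaves $O(2^{i(n-1)})$ cubes $R$ for each $Q$, and $O(1)$ cubes $Q$ for each $R$. By Schur's test, the part of the Gram matrix corresponding to a fixed $i$ has norm $O(2^{-i/2})$. So the Gram matrix is bounded on $\ell^2(\dd)$, and the $\phi_Q$ satisfy Bessel's inequality up to a constant. Applying it to $1_{3Q_0}\nabla f$, we get
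\[
\sum_{Q\in\dd}|A_{Q+\ell(Q)\xi}-A_Q|^2|Q|\lesssim1,
\]
uniformly in $\xi$. For $R=Q+\ell(Q)\xi$ we have
\[
f_R-a_Q(c_R)=\ell(Q)\int_0^1\big(A_{Q+t\ell(Q)\xi}-A_Q\big)\xi\,dt .
\]
These two facts bound the contribution of the translates to \eqref{eq:dor}.

For the children $R$ of $Q$, the terms $|A_R-A_Q|^2|R|$ have bounded sum, by orthogonality of martingale differences. Finally, $f_R-a_Q(c_R)$ is the average, over the children $R'$ of $Q$, of
\[
\big(a_R(c_{R'})-f_{R'}\big)+(A_R-A_Q)(c_R-c_{R'}),
\]
and both terms are of a kind already treated. This proves \eqref{eq:dor}.

\smallskip
\noindent{\bf Step 2: good generations.}
Define $\lambda(Q_0):=C_*$. For the other cubes in $\dd$, let $\lambda(Q):=\max\{\beta(Q),\lambda(\widehat Q)/2\}$, where $\widehat Q$ is the parent of $Q$. Then
\begin{equation}\label{eq:lam}
\max\{\beta(Q),\ell(Q)\}\le\lambda(Q)\le C_*,\qquad\sum_{Q\in\dd}\lambda(Q)^2|Q|\lesssim1 .
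\end{equation}
The last bound follows by summing $\lambda(Q)^2\le\beta(Q)^2+\lambda(\widehat Q)^2/4$ one generation at a time.

Let $X\in Y$. Choose $u\in Q_0$ with $|X-f(u)|\le4^{-k}$, and nested cubes $Q_j\in\dd_j$ containing $u$. The numbers $y_j:=\log_2(\lambda(Q_j)/C_*)-j/2$ satisfy
\[
y_0=0,\qquad y_j\le-j/2,\qquad y_{j+1}\ge y_j-3/2 .
\]
Call $j$ {\it good} if $y_i\le y_j$ for all $i\ge j$. Put $\bar y_j:=\max_{i\ge j}y_i$. The difference $\bar y_j-\bar y_{j+1}$ is at most $3/2$ if $j$ is good, and vanishes otherwise. Since $\bar y_0-\bar y_k\ge k/2$, at least $k/3$ of the indices $0,\dots,k-1$ are good.

If $j$ is good, then $\lambda(Q_i)\le2^{(i-j)/2}\lambda(Q_j)$ for $i\ge j$. As $a_{Q_i}(u)\to f(u)$, we obtain
\[
|f(u)-a_{Q_j}(u)|\le\sum_{i\ge j}|a_{Q_{i+1}}(u)-a_{Q_i}(u)|\lesssim\sum_{i\ge j}2^{-i}\lambda(Q_i)\lesssim2^{-j}\lambda(Q_j).
\]
Also, $4^{-k}\le2^{-j}\lambda(Q_j)$ for $j<k$, by \eqref{eq:lam}. Thus, for a suitable dimensional constant $C_1$, the point $X$ lies in $Y(Q_j)$ for every good $j<k$, where
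\[
Y(Q):=\big\{X'\in E:\ \dist(X',a_Q(Q))\le C_1\lambda(Q)\ell(Q)\big\}.
\]
Integrating in $X$ gives
\begin{equation}\label{eq:count}
\frac k3\,\mu(Y)\le\sum_{j<k}\mu\Big(\bigcup_{Q\in\dd_j}Y(Q)\Big).
\end{equation}

\smallskip
\noindent{\bf Step 3: the stopping time.}
Let $1\ge\kappa_1(Q)\ge\dots\ge\kappa_n(Q)$ be the singular values of $A_Q$, and put $\kappa(Q):=\kappa_{n-1}(Q)$. Let $\eta\in(0,1)$ be a dimensional constant, to be fixed in Step 4. Call $Q$ {\it rough} if $\lambda(Q)>\eta\kappa(Q)$.

We define {\it top} cubes $T$ and families $S(T)$ recursively, starting with the top cube $Q_0$. If $T$ is rough, let $S(T):=\{T\}$. Otherwise, let $S(T)$ consist of the dyadic cubes $Q\subset T$ such that
\begin{equation}\label{eq:stop}
\lambda(R)\le\eta\kappa(T)\quad\text{and}\quad|A_R-A_T|\le\eta\kappa(T)
\end{equation}
for all dyadic $R$ with $Q\subset R\subset T$. In either case, the maximal dyadic subcubes of $T$ which are not in $S(T)$ become top cubes, called the successors of $T$. The families $S(T)$ partition $\dd$.

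Suppose that $T$ is not rough. Each successor $T'$ violates \eqref{eq:stop}, so
\[
\eta^2\kappa(T)^2|T|\le\sum_{T'}\lambda(T')^2|T'|+\sum_{T'}|A_{T'}-A_T|^2|T'|+\Big|T\setminus\bigcup_{T'}T'\Big| .
\]
By orthogonality of martingale differences, the middle sum is at most $\sum_{Q\in S(T)}\beta(Q)^2|Q|$. The sets in the last term are essentially disjoint as $T$ varies. Hence \eqref{eq:lam} gives
\begin{equation}\label{eq:pack}
\sum_{T\text{ top, not rough}}\kappa(T)^2|T|\lesssim1 .
\end{equation}

Let $Y_j(T)$ be the union of the sets $Y(Q)$ with $Q\in S(T)\cap\dd_j$. In view of \eqref{eq:lam}, \eqref{eq:count} and \eqref{eq:pack}, it suffices to show, for every top cube $T$, that
\begin{equation}\label{eq:tree}
\sum_{j<k}\mu(Y_j(T))\lesssim
\begin{cases}\lambda(T)^2|T|,&\text{if $T$ is rough},\\ \kappa(T)^2|T|,&\text{otherwise}.\end{cases}
\end{equation}

If $T$ is rough, the two smallest singular values of $A_T$ are at most $\lambda(T)/\eta$. So $Y(T)$ lies in a box with $n-2$ sides of length $C\ell(T)$ and three sides of length $C\lambda(T)\ell(T)$. This box is covered by $C\lambda(T)^{2-n}$ balls of radius $\lambda(T)\ell(T)$, and \eqref{eq:tree} follows.

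In the remaining steps $T$ is not rough. We write $\kappa_i:=\kappa_i(T)$ and $\kappa:=\kappa(T)$, and note that $\kappa\ge\lambda(T)\ge\ell(T)$.

\smallskip
\noindent{\bf Step 4: one approximating map for all of $S(T)$.}
Put $h_Q:=f_Q-A_Tc_Q$. If $Q\in S(T)$ and $R\in\mathcal N(Q)$, then
\[
|h_R-h_Q|=\big|f_R-a_Q(c_R)+(A_Q-A_T)(c_R-c_Q)\big|\lesssim\eta\kappa\,\ell(Q).
\]
Given any $Q,R\in S(T)$, let $Q'\supset Q$ and $R'\supset R$ be the smallest dyadic cubes of equal side length which intersect. They belong to $S(T)$. By minimality, their side length is at most $2(|c_Q-c_R|+\ell(Q)+\ell(R))$. Apply the last estimate along the chain of cubes going up from $Q$ to $Q'$, across to $R'$, and down to $R$. We obtain
\[
|h_Q-h_R|\le H\big(|c_Q-c_R|+\ell(Q)+\ell(R)\big),\qquad H:=C\eta\kappa .
\]
Define $h:\R^n\to\ree$, one coordinate at a time, by McShane's formula
\[
h^i(u):=\inf_{Q\in S(T)}\Big(h^i_Q+H\big(|u-c_Q|+\ell(Q)\big)\Big).
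\]
Each $h^i$ is $H$-Lipschitz. By the previous inequality, $|h^i(u)-h_R^i|\le H(|u-c_R|+\ell(R))$ for all $R\in S(T)$.

Let $F(u):=A_Tu+h(u)$. For $u\in Q\in S(T)$,
\[
|F(u)-a_Q(u)|=\big|h(u)-h_Q+(A_T-A_Q)(u-c_Q)\big|\lesssim\eta\kappa\,\ell(Q).
\]
The constants in this step depend only on $n$, and $\lambda(Q)\le\eta\kappa$ on $S(T)$. We may therefore fix $\eta$ so small that $h$ is $(\kappa/2)$-Lipschitz and
\begin{equation}\label{eq:close}
\dist(X,F(T))\le\kappa2^{-j}\qquad\text{for all }X\in Y_j(T).
\end{equation}

\smallskip
\noindent{\bf Step 5: straightening $F$.}
Choose orthonormal coordinates in $\R^n$ and in $\ree$ in which $A_Tu=(\kappa_1u_1,\dots,\kappa_nu_n,0)$. This does not affect \eqref{eq:narrow}. Define
\[
Vu:=(\kappa_1u_1,\dots,\kappa_{n-1}u_{n-1},\kappa u_n).
\]
Since $V^{-1}$ is $(1/\kappa)$-Lipschitz and $\kappa_n\le\kappa$, for $w=(w',w_n)$ we can write
\[
F(V^{-1}w)=\big(w'+p(w),\,q(w)\big),
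\]
where $p:\R^n\to\R^{n-1}$ is $\frac12$-Lipschitz and $q:\R^n\to\R^2$ is $\frac32$-Lipschitz. The map $\Phi(w):=(w'+p(w),w_n)$ differs from the identity by a $\frac12$-Lipschitz map. It is thus a $\frac32$-Lipschitz bijection of $\R^n$ with $2$-Lipschitz inverse. Consequently $G:=F\circ V^{-1}\circ\Phi^{-1}$ has the form required in Lemma \ref{l:graphs}, with $g=q\circ\Phi^{-1}$.

Let $\Sigma:=\Phi(V(T))$ and $\tau:=\sqrt n\,\kappa\,\ell(T)$, so that $G(\Sigma)=F(T)$. The set $V(T)$ lies in a box with sides $\tau\kappa_1/\kappa,\dots,\tau\kappa_{n-2}/\kappa,\tau,\tau$. Hence $\Sigma$ is covered by $N\lesssim\kappa^{2-n}$ balls of radius $\tau$. As $\Phi$ preserves the last coordinate, $\Sigma$ lies in a slab $\R^{n-1}\times[v_1-\tau,v_1]$. So Lemma \ref{l:graphs} applies.

Let $j<k$ with $Y_j(T)$ nonempty, so that $2^{-j}\le\ell(T)\le\kappa$. Then $t:=\sqrt n\,\kappa2^{-j}\ge4^{-k}$, and $t\in\mathcal T$. By \eqref{eq:close}, each point of $Y_j(T)\subset E$ is within $t$ of a point of $G(\Sigma)$, and that point lies in $E_t$. So the closed balls of radius $2t$ centered on $P_t$ cover $Y_j(T)$. Different $j$ give different $t$, and we conclude that
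\[
\sum_{j<k}\mu(Y_j(T))\le\sum_{t\in\mathcal T}(2t)^n\,\#P_t\lesssim N\tau^n\lesssim\kappa^2|T| .
\]
This proves \eqref{eq:tree}, and with it the lemma.
\end{proof}

\appendix

\section{Examples}

\subsection{Sharpness of \eqref{eq:sharp}}
For $k\geq 1$, let $\mathcal C_k\subset[0,1]^2$ be the $k$-th stage in the construction of the four corner Cantor set, a union of $4^k$ squares of side $4^{-k}$. Put
\[
D_k:=\{x_2>-1\}\setminus\mathcal C_k,\qquad\om_k:=D_k\times\R^{n-1}.
\]
Distinct squares of generation $j$ are at least $2\cdot4^{-j}$ apart. As for the limit set, it follows that $D_k$ satisfies the Corkscrew and Harnack Chain conditions and has ADR boundary. These properties hold at all scales $0<r<\infty$, with constants independent of $k$, and they pass to the product. So $\om_k$ is uniform with ADR boundary, with constants depending only on $n$.

Take a square of generation $j\le k$. Its boundary, together with the boundaries of all its descendants down to generation $k$, forms a connected graph of length at most $4(k+1)4^{-j}$. This graph is traversed by a path of at most twice that length. It follows that the part of $\partial D_k$ in any disc of radius $r$ is covered by $Ck$ paths of length at most $r$, each meeting the disc. Taking products, we see that every surface ball $\Delta(x,r)$ of $\om_k$ is covered by the images of $Ck$ maps $[0,r]^n\to B(x,Cr)$, each of them $1$-Lipschitz.

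Let $1\le m\le k$. Some $m$ of these images cover a part of $\Delta(x,r)$ of surface measure, and hence of content, at least $c(m/k)r^n$. Place $m$ cubes of side comparable to $rm^{-1/n}$ in $[0,r]^n$, at mutual distances at least $crm^{-1/n}$. Transplant the $m$ chosen maps to these cubes, and extend by Kirszbraun's theorem. This shows that \eqref{eq:piece} holds for all $x$ and $r$, with
\[
s=0,\qquad L=C_2m^{1/n},\qquad\theta=c_2\,m/k,
\]
where $C_2$ and $c_2$ depend only on $n$.

Given any $L\ge C_2$ and $0<\theta\le c_2$, take $m:=\lfloor(L/C_2)^n\rfloor$ and $k:=\lfloor c_2m/\theta\rfloor\geq m$. Then $\om_k$ satisfies \eqref{eq:piece} with these $L$ and $\theta$, and $k\gtrsim L^n/\theta$. On the other hand, for $x=0$ and $r=1/4$,
\[
e(x,4r)\le\tfrac12\,4^{-k}\le2^{-k}r\le\exp(-cL^n/\theta)\,r .
\]

\subsection{The connectivity hypotheses}
The complement of a closed $n$-dimensional disc satisfies the interior Corkscrew condition and \eqref{eq:wide}, but it has no exterior. So linear connectivity cannot be dropped from Theorem \ref{t1}.

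Now remove from $\ree$ the closed balls of radius $1/4$ centered at the points of $\mathbb Z^n\times\{0\}$. The remaining domain is linearly connected and satisfies the interior Corkscrew condition. Its boundary is ADR. It is also UR, since at small scales it is a sphere, while fixed caps at the tops of all the spheres lie on one Lipschitz graph. However, $e(x,r)\le1/4$ for all $r$. So Theorem \ref{t2}, unlike Theorem \ref{t1}, does not extend to this class of domains.

\begin{thebibliography}{AHMMT}

\bibitem[ABHM]{ABHM} M. Akman, M. Badger, S. Hofmann and J. M. Martell, Rectifiability and elliptic measures on 1-sided NTA domains with Ahlfors-David regular boundaries, {\it Trans. Amer. Math. Soc.} {\bf 369} (2017), 5711--5745.

\bibitem[Al]{Al} P. Alexandroff, Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen, {\it Math. Ann.} {\bf 106} (1932), 161--238.

\bibitem[Az]{Az} J. Azzam, Semi-uniform domains and the $A_\infty$ property for harmonic measure, arXiv:1711.03088.

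\bibitem[AHMMT]{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa, Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem, {\it Invent. Math.} {\bf 222} (2020), 881--993.

\bibitem[AHMNT]{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, A new characterization of chord-arc domains, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 967--981; arXiv:1406.2743.

\bibitem[AS]{AS} J. Azzam and R. Schul, Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps, {\it Geom. Funct. Anal.} {\bf 22} (2012), 1062--1123.

\bibitem[DJ]{DJ} G. David and D. Jerison, Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals, {\it Indiana Univ. Math. J.} {\bf 39} (1990), 831--845.

\bibitem[DS1]{DS1} G. David and S. Semmes, Singular integrals and rectifiable sets in $\R^n$: beyond Lipschitz graphs, {\it Ast\'erisque} {\bf 193} (1991).

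\bibitem[DS2]{DS2} G. David and S. Semmes, {\it Analysis of and on Uniformly Rectifiable Sets}, Amer. Math. Soc., 1993.

\bibitem[DS3]{DS3} G. David and S. Semmes, Uniform rectifiability and quasiminimizing sets of arbitrary codimension, {\it Mem. Amer. Math. Soc.} {\bf 144} (2000).

\bibitem[Do]{Do} J. R. Dorronsoro, A characterization of potential spaces, {\it Proc. Amer. Math. Soc.} {\bf 95} (1985), 21--31.

\bibitem[Ha]{Ha} A. Hatcher, {\it Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem[He]{He} J. Heinonen, {\it Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[JK]{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, {\it Adv. Math.} {\bf 46} (1982), 80--147.

\bibitem[Jo]{Jo} P. W. Jones, Lipschitz and bi-Lipschitz functions, {\it Rev. Mat. Iberoamericana} {\bf 4} (1988), 115--121.

\bibitem[JKV]{JKV} P. W. Jones, N. H. Katz and A. Vargas, Checkerboards, Lipschitz functions and uniform rectifiability, {\it Rev. Mat. Iberoamericana} {\bf 13} (1997), 189--210.

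\bibitem[Mac]{Mac} P. MacManus, Catching sets with quasicircles, {\it Rev. Mat. Iberoamericana} {\bf 15} (1999), 267--277.

\bibitem[Mat]{Mat} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem[Mo]{Mo} M. Mourgoglou, Uniform domains with rectifiable boundaries and harmonic measure, arXiv:1505.06167.

\bibitem[Pa]{Pa} A. Pathak, Weak geometric lemma for ADR boundary of a uniform domain implies uniform rectifiability, arXiv:2607.27114.

\bibitem[Se]{Se} S. Semmes, Analysis vs. geometry on a class of rectifiable hypersurfaces in $\R^n$, {\it Indiana Univ. Math. J.} {\bf 39} (1990), 1005--1035.

\bibitem[Va]{Va} J. V\"ais\"al\"a, Metric duality in Euclidean spaces, {\it Math. Scand.} {\bf 80} (1997), 249--288.

\bibitem[Vi]{Vi} M. Villa, Higher dimensional Jordan curves, arXiv:1908.10289.

\end{thebibliography}

\end{document}
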